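\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\X{\mathbb X}
\def\1{\mathbf 1}\def\eps{\varepsilon}
\def\Ac{\mathcal A}\def\Sc{\mathcal S}\def\Tc{\mathcal T}\def\Vc{\mathcal V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{On the laws of integral functionals of Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the structure of the law of $\int_D f(G_t)dt$, where $f$ is a Borel function with no regularity and $G$ belongs to a class of multiparameter, vector-valued Gaussian fields containing all Mat\'ern and fractional Brownian fields. This law is a countable mixture of absolutely continuous laws on affine subspaces. For real-valued $f$ it has no singular continuous part, and we prove the same for the Brownian sheet. In the first class, occupation times of sets with a thin boundary have $C^\infty$ densities. Our proofs differentiate expectations along diffeomorphisms of the parameter set, which need not preserve the measure class of $G$.
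\end{abstract}

\noindent\textit{Key words:} Gaussian random fields; occupation times; absolute continuity; Brownian sheet.

\vspace{0.5em}
\noindent\textit{AMS 2020 subject classification:} Primary: 60G15, 60G60; Secondary: 60H07, 60J55.

\section{Introduction}

Occupation times and other integral functionals have been studied since L\'evy's arcsine law. Given a Gaussian field $G=(G_t)_{t\in D}$ with values in $\R^n$, indexed by a domain $D\subset\R^d$, and a Borel function $f:\R^n\to\R^m$, such a functional reads
\begin{equation}\label{eq:F}
F=\int_D f(G_t)\,dt .
\end{equation}
When $G$ is a Brownian motion, the Feynman--Kac formula describes the law of $F$ through a differential equation, although explicit answers are rare even for planar sets (see \cite{BD}). No such tool exists for a general field. Khoshnevisan and Pemantle \cite{KP} asked what can be said about the law of \eqref{eq:F} when $G$ is the Brownian sheet and $f$ is measurable, and they obtained tail estimates for sojourn times. We consider here the basic qualitative form of this question:
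$$\textrm{When does $F$ have a density, and can its law have a singular continuous part?}$$

This problem has a long history. Borisov \cite{Bor} and Lifshits \cite{Lif1} gave sufficient conditions for a bounded density when $G$ is a Wiener process, and Davydov and Sun \cite{DS} studied occupation times of one-dimensional Brownian motion and diffusion-type processes. For general Gaussian processes, the main tools are the stratification method of Davydov and Lifshits \cite{Lif2,DL,DLS} and the criterion of Bouleau and Hirsch \cite{BH}. They yield a density under, essentially, the following conditions:
\begin{itemize}
\item[(C1)] $F$ is differentiable along shifts of $G$ in the Cameron--Martin space.
\item[(C2)] The derivative is non-degenerate.
\end{itemize}
These conditions are tractable when $f$ is Lipschitz continuous, or monotone in some direction. For a Borel function the derivative formally involves the distribution $\nabla f$, which makes (C2) hard to check, and Malliavin differentiability itself may fail (see Section \ref{sec:discussion}). To our knowledge, the question has remained open for Borel integrands in the multiparameter setting, in particular for the Brownian sheet.

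\vspace{0.5em}
The aim of this paper is to answer it with no regularity assumption on $f$. Our first results hold under Assumptions (G1)--(G3) of Section \ref{sec:prelim}, which are satisfied by Mat\'ern fields of any smoothness and fractional Brownian fields of any index, for all $d$ and $n$. Neither a Markov property nor the existence of local times is required.
\begin{itemize}
\item The smallest affine subspace containing $f(G_t)$ for almost every $t$ takes countably many values, and on each of them the law of $F/|D|$ is absolutely continuous (Theorem \ref{thm:main}). In particular, the occupation time of \emph{every} Borel set has a density on $(0,|D|)$.
\item This density is $C^\infty$ when the boundary of the set is thin, for instance for cones with polyhedral sections and for smooth bounded domains (Theorem \ref{thm:smooth}).
\item For the Brownian sheet with any number of parameters and any locally bounded real-valued $f$, the law of $F$ is absolutely continuous on the event that $f(G)$ is not almost everywhere constant, and discrete on its complement (Theorem \ref{thm:sheet}).
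\end{itemize}
We claim no novelty for the particular cases within reach of the works quoted above.

\vspace{0.5em}
Let us describe the approach informally. Instead of shifting $G$, we replace it by $G\circ\psi_r$, where $\psi_r$ is the flow of a vector field $\eta$ on $D$. By a change of variables, $F$ becomes a smooth function of $r$ whatever $f$ is, with derivative $-\int_Df(G)\dv\eta$. Non-degeneracy is then easy to read. The difficulty is that the laws of $G\circ\psi_r$ and $G$ are typically singular, so there is no Cameron--Martin formula. We use instead that the derivative in $r$ of the covariance is, up to a regular term, a kernel vanishing on the diagonal. Suppose that we test $F$ against a function of frequency $\lambda$. The part of this kernel living at scales larger than $\delta$ is Hilbert--Schmidt, and costs about $\delta^{-d/2}$ by duality. The remainder only couples small \emph{disjoint} cells, and costs about $\lambda^2\delta^d$ because $F$ is additive. The best choice of $\delta$ gives $\lambda^{2/3}$, which improves on the trivial bound $\lambda$. This gain produces the density.

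\vspace{0.5em}
Several ingredients are borrowed. Deformations of time are classical on the Poisson space, where they do preserve the measure class \cite{CP}. Gaussian interpolation is a standard device \cite{Pit}. Deducing regularity of a law from a balance between two scales is the idea of Fournier and Printems \cite{FP}, developed in \cite{DR,BC}.

\vspace{0.5em}
Section \ref{sec:prelim} contains our notations and assumptions, and Section \ref{sec:gauss} three lemmas of Gaussian analysis. The key estimate is proved in Section \ref{sec:key} and absolute continuity in Section \ref{sec:ac}. Section \ref{sec:appli} is devoted to examples, smoothness and a discussion of the assumptions. We treat the Brownian sheet in Section \ref{sec:sheet}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We fix positive integers $d,n,m$ and a bounded connected open set $D\subset\R^d$. We write $|S|$ for the Lebesgue measure of a set $S$, and $W^\sigma$ for the $L^2$-Sobolev space of order $\sigma$. The space $C_b^\infty$ consists of the smooth functions which are bounded together with all their derivatives. The set of partitions of $\{1,\dots,k\}$ is denoted by $\Pi_k$. The letters $c,C$ and the symbol $\lesssim$ involve positive constants which may vary.

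Let $G$ be a centered Gaussian random variable in $\X:=C(\bar D;\R^n)$, with covariance $\Gamma(s,t):=\E[G_sG_t^\top]$ and Cameron--Martin space $H\subset\X$. We identify the Hilbert tensor power $H^{\otimes l}$ with a space of continuous tensor-valued kernels on $\bar D^l$. Its norm, denoted by $\|\cdot\|_H$ for every $l$, dominates a multiple of the supremum norm. We let $I_l(A)$ be the multiple Wiener integral of the symmetrization of $A\in H^{\otimes l}$. We refer to \cite{Bog,Nua} for these notions.

\vspace{0.5em}
We need two classes of test functionals. For $\lambda\geq1$, let $\Tc_l(\lambda)$ be the set of maps $\Theta:L^1(D;\R^m)\to\mathbb C$ of the form
\begin{equation}\label{eq:cyl}
\Theta(y)=\Phi\Big(\int_D\rho_1\cdot y,\dots,\int_D\rho_L\cdot y\Big),\qquad \Phi\in C_b^\infty(\R^L),\ \rho_a\in C_b^\infty(D;\R^m),
\end{equation}
whose Fr\'echet derivatives, as multilinear forms on $L^1$, satisfy $\|\nabla^v\Theta(y)\|\leq\lambda^v$ for all $y$ and $0\leq v\leq l$. The product of elements of $\Tc_l(\lambda)$ and $\Tc_l(\lambda')$ belongs to $\Tc_l(\lambda+\lambda')$.

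Let $\Sc$ be the set of bounded smooth maps $\Psi:\X\to\mathbb C$ such that each derivative $\nabla^l\Psi(x)$ is a tensor-valued measure on $\bar D^l$, with total variation bounded in $x$. We denote by $\langle\nabla^l\Psi(x),A\rangle$ its pairing with a continuous kernel $A$. If $f\in C_b^\infty$, if $\omega$ is a bounded Borel function on $D$ and if $\Theta$ is as in \eqref{eq:cyl}, then $x\mapsto\Theta(\omega f(x))$ belongs to $\Sc$. By the chain rule, its derivatives give no mass to the points $(t_1,\dots,t_l)$ having a coordinate in $\{\omega=0\}$.

\subsection{Assumptions}

A continuous function $K$ on $D\times D$ is called \emph{conormal of order $a>0$} if it vanishes on the diagonal, is smooth outside it, and satisfies on compact sets, for all $\eps>0$ and all multi-indices $\alpha,\beta$,
$$|(\partial_s+\partial_t)^\alpha\partial_t^\beta K(s,t)|\leq C\|s-t\|^{a-\eps-|\beta|},\qquad s\neq t .$$
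Our assumptions on the field involve positive numbers $\nu_1,\dots,\nu_n$.
\begin{itemize}
\item[(G1)] For every $\chi\in C_c^\infty(D)$, the map $h\mapsto\chi h$ is bounded from $\prod_iW^{\nu_i+d/2}(\R^d)$ to $H$.
\item[(G2)] On $D\times D$ we have $\Gamma=\Gamma^0+\Gamma^1$, where $\Gamma^0$ is smooth and each entry $\Gamma^1_{ii'}$ is conormal of order $\nu_i+\nu_{i'}$.
\item[(G3)] For every $\chi\in C_c^\infty(D)$ and every $i$, the map $s\mapsto(1-\chi)\Gamma_{i\cdot}(s,\cdot)$ is $C^\infty$ from the interior of $\{\chi=1\}$ to $H$.
\end{itemize}
Roughly speaking, the covariance is singular on the diagonal only, and the Cameron--Martin space matches this singularity. By (G1), the vector $(G_{t_1},\dots,G_{t_l})$ is non-degenerate for distinct points of $D$. In particular, the density of $G_t$ is bounded uniformly for $t$ in a compact subset of $D$. On the integrand we only impose integrability.
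\begin{itemize}
\item[(I)] $f$ is Borel, belongs to $L^p_{\rm loc}(\R^n;\R^m)$ for some $p>2$, and $\int_D\|f(G_t)\|dt<\infty$ almost surely.
\end{itemize}
Every locally bounded Borel function satisfies (I).

\section{Some elements of Gaussian analysis}\label{sec:gauss}

Assumptions (G1)--(G3) are not used in this section. The first two lemmas are classical.

\begin{Lemma}\label{lem:dual}
For $\Psi\in\Sc$ and $A\in H^{\otimes l}$, we have $\E\langle\nabla^l\Psi(G),A\rangle=\E[\Psi(G)I_l(A)]$. Moreover $\|I_l(A)\|_{L^q}\leq C_{l,q}\|A\|_H$ for every $q<\infty$.
\end{Lemma}

\begin{proof}
The bound follows from hypercontractivity. For $A=h^{\otimes l}$, differentiate $l$ times at $r=0$ the Cameron--Martin formula
$$\E[\Psi(G+rh)]=\E\big[\Psi(G)e^{rI_1(h)-r^2\|h\|_H^2/2}\big].$$
Both sides of the identity are linear and continuous in $A$ and depend only on its symmetrization, so the general case follows by polarization and density.
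\end{proof}

\begin{Lemma}\label{lem:interp}
Let $(G^r)_{r\in\R}$ be centered Gaussian variables in $\X$, continuous in law, whose covariances $\Gamma_r$ are $C^\infty$ in $r$ for the supremum norm. Then for $\Psi\in\Sc$ and $k\geq1$,
$$\frac{d^k}{dr^k}\E[\Psi(G^r)]=\sum_{\pi\in\Pi_k}2^{-|\pi|}\,\E\Big\langle\nabla^{2|\pi|}\Psi(G^r),\bigotimes_{b\in\pi}\partial_r^{|b|}\Gamma_r\Big\rangle .$$
\end{Lemma}

\begin{proof}
Set $Z_\theta:=\sqrt\theta\,G^{r'}+\sqrt{1-\theta}\,G^r$, with independent terms. Differentiation in $\theta$ and Gaussian integration by parts give
$$\E[\Psi(G^{r'})]-\E[\Psi(G^r)]=\frac12\int_0^1\E\langle\nabla^2\Psi(Z_\theta),\Gamma_{r'}-\Gamma_r\rangle\, d\theta .$$
As $r'\to r$, $Z_\theta$ converges in law to $G^r$, which proves the case $k=1$. Since $\langle\nabla^l\Psi,A\rangle\in\Sc$ for every continuous kernel $A$, we conclude by induction.
\end{proof}

The next lemma improves on Lemma \ref{lem:dual} for kernels with small support. Its bound involves no derivative of $f$.

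\begin{Lemma}\label{lem:delete}
Let $f\in C_b^\infty$, $\Theta\in\Tc_l(\lambda)$, $\Psi(x):=\Theta(f(x))$ and $p>l$. Let $0\leq v\leq l$, let $S_1,\dots,S_v$ be Borel subsets of $\bar D$, and let $A\in H^{\otimes l}$ vanish unless $t_a\in S_a$ for all $a\leq v$. If $\|f(G_t)\|_{L^p(\P)}\leq M$ on $\bigcup_aS_a$, then
$$\big|\E\langle\nabla^l\Psi(G),A\rangle\big|\leq C_{l,p}\|A\|_H\sum_{\pi\in\Pi_v}\prod_{b\in\pi}\Big(\lambda M\Big|D\cap\bigcap_{a\in b}S_a\Big|\Big),$$
where the sum is equal to $1$ if $v=0$.
\end{Lemma}

\begin{proof}
For $u\in[0,1]^v$, set
$$\omega_u:=\prod_{a\leq v}(1-u_a\1_{S_a}),\qquad \Psi_u(x):=\Theta(\omega_uf(x)),\qquad \widetilde\Psi:=\sum_{u\in\{0,1\}^v}(-1)^{u_1+\dots+u_v}\Psi_u .$$
If $u_a=1$, then $\nabla^l\Psi_u$ gives no mass to $\{t_a\in S_a\}$, so its pairing with $A$ vanishes. As $\Psi_0=\Psi$, Lemma \ref{lem:dual} yields
$$\E\langle\nabla^l\Psi(G),A\rangle=\E\langle\nabla^l\widetilde\Psi(G),A\rangle=\E[\widetilde\Psi(G)I_l(A)] .$$
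Now $\widetilde\Psi=(-1)^v\int_{[0,1]^v}\partial_{u_1}\cdots\partial_{u_v}\Psi_u\,du$. The derivative of $\omega_u$ in the variables $(u_a)_{a\in b}$ is bounded by the indicator function of $\bigcap_{a\in b}S_a$. Hence, by the Fa\`a di Bruno formula,
$$|\widetilde\Psi(G)|\leq\sum_{\pi\in\Pi_v}\prod_{b\in\pi}\Big(\lambda\int_{D\cap\bigcap_{a\in b}S_a}\|f(G_t)\|dt\Big).$$
Each product has at most $l$ factors. We bound its norm in $L^{p/l}$ by the inequalities of H\"older and Minkowski, and that of $I_l(A)$ in the dual space by Lemma \ref{lem:dual}.
\end{proof}

\section{Differentiation along changes of the parameter}\label{sec:key}

Let $\eta\in C_c^\infty(D;\R^d)$, let $(\psi_r)_{r\in\R}$ be its flow, and set $T_ry:=y\circ\psi_r$. The operators $T_r$ form a group on $L^1(D;\R^m)$, with $\|T_r\|\leq\exp(|r|\|\dv\eta\|_\infty)$. For $\rho\in C_b^\infty(D;\R^m)$, a change of variables gives
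\begin{equation}\label{eq:change}
\int_D\rho\cdot T_ry=\int_D(\rho\circ\psi_{-r})\det(\nabla\psi_{-r})\cdot y,\qquad
\frac d{dr}\int_D\rho\cdot T_ry=-\int_D\sum_{i=1}^d\partial_i(\eta_i\rho)\cdot T_ry .
\end{equation}
Thus $r\mapsto\Theta(T_ry)$ is smooth for every $y\in L^1$ and every $\Theta$ of the form \eqref{eq:cyl}. For $\Theta\in\Tc_k(\lambda)$, one expects its $k$-th derivative to be of size $\lambda^k$. The following theorem, which we prove after one lemma, shows that taking the expectation improves this bound.

\begin{Theorem}\label{thm:key}
Assume {\rm(G1)--(G3)}. Let $k\geq1$, $p>2k$, and let $D_0\subset D$ be compact. Let $f$ be a Borel function, either bounded or in $L^p(\R^n)$, such that $f(G)\in L^1(D)$ almost surely. There exist $C$ and $N$ such that, for every $\eta$ supported in $D_0$, every $\lambda\geq1$ and every $\Theta\in\Tc_{2k}(\lambda)$,
\begin{equation}\label{eq:key}
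\Big|\frac{d^k}{dr^k}\E\big[\Theta(T_rf(G))\big]_{|r=0}\Big|\leq C(1+\|\eta\|_{C^N})^k\lambda^{3k/4}.
\end{equation}
\end{Theorem}

We fix $\chi\in C_c^\infty(D)$ equal to $1$ near $D_0$, and set $\Gamma_r(s,t):=\Gamma(\psi_r(s),\psi_r(t))$. We also fix a smooth, radially non-increasing function $\zeta$ on $\R^d$, equal to $1$ for $\|z\|\leq1$ and to $0$ for $\|z\|\geq2$, and we set $\zeta_j(z):=\zeta(2^jz)-\zeta(2^{j+1}z)$. Finally, $\theta\geq0$ is a smooth function supported in $[-1,1]^d$ with $\sum_{q\in\mathbb Z^d}\theta(\cdot-q)=1$. The lemma is a Whitney decomposition of the derivatives of $\Gamma_r$.

\begin{Lemma}\label{lem:whitney}
The map $r\mapsto\Gamma_r$ is $C^\infty$ for the supremum norm. For $l\geq1$ and $\eps>0$, the kernel $A:=\partial_r^l\Gamma_r|_{r=0}$ is the sum of an absolutely and uniformly convergent series
$$A=A_0+\sum_{j\geq0}\sum_{q\in Q_j}A_{j,q},\qquad \#Q_j\leq C2^{jd},$$
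with the following properties, where $\kappa:=C(1+\|\eta\|_{C^N})^l$ and $C,N$ do not depend on $\eta$.
\begin{itemize}
\item[(i)] $\|A_0\|_H\leq\kappa$, $\ \|A_{j,q}\|_H\leq\kappa2^{\eps j}$ and $\|\sum_qA_{j,q}\|_H\leq\kappa2^{(d/2+\eps)j}$.
\item[(ii)] $A_{j,q}$ vanishes outside $S_{j,q}\times S'_{j,q}$, where $S_{j,q}$ and $S'_{j,q}$ are disjoint subsets of $\supp\chi$ of measure at most $C2^{-jd}$, and
$$\sum_q\1_{S_{j,q}}(s)\1_{S'_{j,q}}(t)\leq C\,\1_{\{2^{-j-2}\leq\|s-t\|\leq2^{-j+2}\}} .$$
\end{itemize}
\end{Lemma}

\begin{proof}
Consider the operator
$$\mathcal L:=\eta(s)\cdot\nabla_s+\eta(t)\cdot\nabla_t=\eta(s)\cdot(\nabla_s+\nabla_t)+(\eta(t)-\eta(s))\cdot\nabla_t .$$
Since $(\partial_s+\partial_t)^\alpha(\eta(t)-\eta(s))=O(\|t-s\|)$, it preserves the conormal kernels of a given order, the result being extended by $0$ on the diagonal. Each conormal bound for $\mathcal L^lK$ is controlled by $C(1+\|\eta\|_{C^N})^l$ for some $N$.

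The flow preserves $\chi$ and the diagonal, and it fixes the points where $\chi\neq1$. Multiply $\Gamma_r$ by $(\chi+(1-\chi))(s)\,(\chi+(1-\chi))(t)$ and expand. By (G2) and (G3), $\Gamma_r(s,t)$ is smooth in $r$, with $l$-th derivative $A(\psi_r(s),\psi_r(t))$, where $A$ is the continuous kernel
$$A(s,t)=\chi(s)\chi(t)\mathcal L^l\Gamma^0(s,t)+K(s,t)+A'(s,t)+A'(t,s)^\top,$$
$$K(s,t):=\chi(s)\chi(t)\mathcal L^l\Gamma^1(s,t),\qquad A'(s,t):=(\eta(s)\cdot\nabla_s)^l\big[(1-\chi(t))\Gamma(s,t)\big].$$
This proves the first claim.

Set $\sigma_i:=\nu_i+d/2$. By (G3), each row of $A'$ is a smooth compactly supported function of $s$ with values in $H$. It thus belongs to $W^{\sigma_i}\otimes H$, and (G1) gives $\|A'\|_H\leq\kappa$. Moreover, (G1) implies that every smooth kernel $K'$ supported in $(\supp\chi)^2$ satisfies
\begin{equation}\label{eq:sob}
\|K'\|_H\lesssim\sum_{i,i'}\|K'_{ii'}\|_{W^{\sigma_i}\otimes W^{\sigma_{i'}}}\lesssim\sum_{i,i'}\|K'_{ii'}\|_{W^{\sigma_i+\sigma_{i'}}(\R^{2d})} .
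\end{equation}
Hence $A_0:=A-K(s,t)\zeta(t-s)$ satisfies $\|A_0\|_H\leq\kappa$. We now define
$$A_{j,q}(s,t):=K(s,t)\,\zeta_j(t-s)\,\theta(8\sqrt d\,2^js-q).$$
The series converges as claimed because $K$ is continuous, compactly supported and zero on the diagonal. Let $x:=q/(8\sqrt d\,2^j)$. Property (ii) holds with the intersections of $\supp\chi$ with the ball $\{\|s-x\|\leq\frac18 2^{-j}\}$ and with the annulus $\{\frac382^{-j}\leq\|t-x\|\leq\frac{17}82^{-j}\}$. We let $Q_j$ be the set of $q$ for which the ball meets $\supp\chi$.

The derivatives of order $\alpha$ of the $(i,i')$ entries of $A_{j,q}$ and of $\sum_qA_{j,q}$ are bounded by $\kappa2^{j(|\alpha|-\nu_i-\nu_{i'}+\eps)}$, for as many $\alpha$ as we need. The supports of these two kernels have measure $O(2^{-2jd})$ and $O(2^{-jd})$ respectively. Since $\sigma_i+\sigma_{i'}=\nu_i+\nu_{i'}+d$, (i) follows from \eqref{eq:sob} and interpolation between Sobolev norms of integer order.
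\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
\textit{Step 1: reduction to smooth $f$.} By \eqref{eq:change}, the $k$-th derivative of $\Theta(T_rf(G))$ is a finite sum of terms of the following form: a derivative of $\Phi$, multiplied by at most $k$ integrals of $f(G)$ against bounded weights supported in $D_0$. As $\|f(G_t)\|_{L^p(\P)}$ is bounded on $D_0$, we may differentiate under the expectation. The left-hand side of \eqref{eq:key} then passes to the limit when $f$ is approximated by $f\1_{\{\|f\|\leq R\}}$. It also passes to the limit when a bounded $f$ is approximated by its mollifications, since each $G_t$ has a density. Neither operation increases $\|f\|_\infty$ or $\|f\|_{L^p}$. It is therefore enough to treat $f\in C_b^\infty$, with a constant depending on $f$ only through $M:=\sup_{t\in\supp\chi}\|f(G_t)\|_{L^p(\P)}$.

Set $\Psi(x):=\Theta(f(x))$, so that $\Theta(T_rf(G))=\Psi(G\circ\psi_r)$. By Lemma \ref{lem:interp}, it suffices to prove that
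\begin{equation}\label{eq:goal}
\big|\E\langle\nabla^{2l}\Psi(G),A^1\otimes\dots\otimes A^l\rangle\big|\lesssim\kappa_1\cdots\kappa_l\,\lambda^{3l/4},\qquad 1\leq l\leq k,
\end{equation}
for kernels $A^1,\dots,A^l$ as in Lemma \ref{lem:whitney}, with constants $\kappa_1,\dots,\kappa_l$. We omit these constants below.

\vspace{0.5em}
\textit{Step 2: separation of scales.} Take $\eps:=d/(16k)$. Let $j_0\geq0$ be the least integer such that $\delta:=2^{-j_0}$ satisfies $\delta^d\leq\lambda^{-4/3}$. Call $A^e_0+\sum_{j<j_0}\sum_qA^e_{j,q}$ the coarse part of $A^e$, and call the rest its fine part. The coarse part has norm $O(\delta^{-d/2-\eps})=O(\lambda^{2/3}\delta^{-\eps})$.

Expand the tensor product in \eqref{eq:goal} accordingly. By symmetry of $\nabla^{2l}\Psi$, we may consider the term whose first $w$ factors are fine and whose other factors are coarse. We expand each fine factor into its pieces $A^e_{j_e,q_e}$, and we apply Lemma \ref{lem:delete} with $v=2w$, $S_{2e-1}=S_{j_e,q_e}$ and $S_{2e}=S'_{j_e,q_e}$. For $\pi\in\Pi_{2w}$, let $b(a)$ be the block containing $a$. Then
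$$\prod_{b\in\pi}\Big|\bigcap_{a\in b}S_a\Big|=\int_{(\supp\chi)^\pi}\prod_{a=1}^{2w}\1_{S_a}(x_{b(a)})\,dx .$$
Moreover, by Lemma \ref{lem:whitney}(ii),
$$\sum_{j\geq j_0}\sum_q2^{\eps j}\1_{S_{j,q}}(s)\1_{S'_{j,q}}(t)\lesssim g(s-t),\qquad g(z):=\|z\|^{-\eps}\1_{\{0<\|z\|\leq4\delta\}} .$$
Summing over the pieces, we bound the term under consideration by a constant times
\begin{equation}\label{eq:graph}
(\lambda^{2/3}\delta^{-\eps})^{l-w}\sum_{\pi\in\Pi_{2w}}\lambda^{|\pi|}\int_{(\supp\chi)^\pi}\prod_{e=1}^wg\big(x_{b(2e-1)}-x_{b(2e)}\big)\,dx .
\end{equation}

\textit{Step 3: the integrals.} Fix $\pi$, and consider the multigraph whose vertices are the blocks of $\pi$ and whose $w$ edges join $b(2e-1)$ to $b(2e)$. It has no isolated vertex. If it has a loop, the integral vanishes because $g(0)=0$. Otherwise the integral factorizes over at most $w$ connected components, each with at least two vertices.

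Take a component with $v'$ vertices and $w'$ edges, and let $z_e$ be the difference of the variables along the edge $e$. We use $\prod_e\|z_e\|^{-\eps}\leq\sum_e\|z_e\|^{-\eps w'}$, and we integrate the $e$-th term along a spanning tree containing $e$. Since $\eps w'<d$, the result is $O(\delta^{d(v'-1)-\eps w'})$. As $\lambda\delta^d\leq1$ and $v'\geq2$, the component contributes to \eqref{eq:graph} at most a constant times
$$\lambda(\lambda\delta^d)^{v'-1}\delta^{-\eps w'}\leq\lambda^2\delta^{d-\eps w'}\leq\lambda^{2/3}\delta^{-\eps w'} .$$
Therefore \eqref{eq:graph} is $O((\lambda^{2/3}\delta^{-\eps})^l)$. Finally $\delta^{-\eps}\lesssim\lambda^{1/12}$, which gives \eqref{eq:goal}.
\end{proof}

\section{Absolute continuity of integral functionals}\label{sec:ac}

Let $F$ be given by \eqref{eq:F}. We denote by $\Ac$ the smallest affine subspace of $\R^m$ which contains $f(G_t)$ for almost every $t\in D$. It is random, and it contains $F/|D|$.

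\begin{Theorem}\label{thm:main}
Assume {\rm(G1)--(G3)} and {\rm(I)}. Then $\Ac$ belongs almost surely to a deterministic countable family of affine subspaces. For every $V$ in this family, the measure
$$\P\big(F/|D|\in\cdot\,,\ \Ac=V\big)$$
is absolutely continuous with respect to the Lebesgue measure of $V$, which is the Dirac mass when $V$ is a point. In particular, $F$ has a density if and only if $\Ac=\R^m$ almost surely.
\end{Theorem}

We use the following criterion, in the spirit of \cite{FP,DR}.

\begin{Lemma}\label{lem:criterion}
Let $\mu$ be a finite measure on $\R^m$. Suppose that $|\int\partial_l\varphi\,d\mu|\leq C\lambda^{3/4}$ for all $l\leq m$, all $\lambda\geq1$ and all $\varphi\in C_b^\infty$ such that $\|\nabla^v\varphi\|_\infty\leq\lambda^v$ for $v=0,1,2$. Then $\mu$ has a density.
\end{Lemma}

\begin{proof}
Let $P_s$ be the heat semigroup, $s\leq1$, and let $g$ be Borel with $|g|\leq1$. For a small constant $c$, the function $\varphi:=c\sqrt s\,\partial_lP_sg$ is admissible with $\lambda=s^{-1/2}$. Hence $|\int\Delta P_sg\,d\mu|\lesssim s^{-7/8}$, that is $\|\partial_sP_s\mu\|_{L^1}\lesssim s^{-7/8}$. This bound is integrable at $0$, so $P_s\mu$ converges in $L^1$. Its limit is $\mu$.
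\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1: a density on the event where a determinant is non-zero.} On the event $\{\sup\|G\|\leq R\}$ we may replace $f$ by its product with the indicator function of the ball of radius $R$. In Steps 1 and 2 we can thus assume that $f\in L^p(\R^n)$.

Set $\Lambda_\eta(y):=\int_Dy\dv\eta\in\R^m$. By \eqref{eq:change},
\begin{equation}\label{eq:deriv}
\frac d{dr}\int_DT_ry=-\Lambda_\eta(T_ry).
\end{equation}
Fix vector fields $\eta^1,\dots,\eta^m$, and let $\Lambda(y)$ be the matrix with columns $\Lambda_{\eta^i}(y)$. Let $w\geq0$ be smooth, with compact support in the set of invertible matrices, and set $w_{il}(\Lambda):=w(\Lambda)(\Lambda^{-1})_{il}$. For $\varphi$ as in Lemma \ref{lem:criterion}, define
$$\Theta(y):=\varphi\Big(\int_Dy\Big)\,w_{il}(\Lambda(y)).$$
Then $\Theta/C\in\Tc_2(C\lambda)$. We apply Theorem \ref{thm:key} with $k=1$ and $\eta=\eta^i$. The term in which the derivative falls on $w_{il}$ has an expectation bounded independently of $\varphi$. Writing $Y:=f(G)$ and using \eqref{eq:deriv}, we get
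$$\big|\E\big[\nabla\varphi(F)\cdot\Lambda_{\eta^i}(Y)\,w_{il}(\Lambda(Y))\big]\big|\lesssim\lambda^{3/4}.$$
Summing over $i$ gives $|\E[\partial_l\varphi(F)w(\Lambda(Y))]|\lesssim\lambda^{3/4}$. By Lemma \ref{lem:criterion}, the law of $F$ under $w(\Lambda(Y))\P$ has a density. As $w$ is arbitrary, the law of $F$ on $\{\det\Lambda(Y)\neq0\}$ is absolutely continuous.

\vspace{0.5em}
\textit{Step 2: the event $\{\Ac=\R^m\}$.} Fix a countable subset of $C_c^\infty(D;\R^d)$ which is dense for the $C^1$ norm. If $e\in\R^m$ is orthogonal to $\Lambda_\eta(Y)$ for all $\eta$ in this subset, then $e\cdot Y$ has zero distributional gradient. As $D$ is connected, $e\cdot Y$ is almost everywhere constant. On $\{\Ac=\R^m\}$ this forces $e=0$, so the vectors $\Lambda_\eta(Y)$ span $\R^m$. This event is thus covered by countably many events of Step 1, and the law of $F$ on it is absolutely continuous.

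Let now $V$ have dimension $j\geq1$, and let $P:\R^m\to\R^j$ be an affine map which is one-to-one on $V$. On $\{\Ac=V\}$, the subspace associated with $P\circ f$ is $\R^j$. Applying the above to $P\circ f$ gives the claimed absolute continuity on $V$. The case $j=0$ is trivial.

\vspace{0.5em}
\textit{Step 3: countability.} Let $\mu$ be the image under $f$ of the standard Gaussian measure. Set $E_{-1}:=\emptyset$. For $j=0,\dots,m$, let $\Vc_j$ be the family of $j$-dimensional affine subspaces $V$ such that $V^\circ:=V\setminus E_{j-1}$ has positive $\mu$-measure, and let $E_j$ be the union of $E_{j-1}$ and of the members of $\Vc_j$.

By induction, $\Vc_j$ is countable, and every affine subspace of dimension at most $j$ is contained in $E_j$ up to a $\mu$-null set. Indeed, two members of $\Vc_j$ meet in dimension less than $j$, so the sets $V^\circ$ are disjoint up to null sets. Consequently the sets $V^\circ$ cover $\mu$-almost all of $\R^m$, and $\mu(V^\circ\cap V')=0$ for every proper affine subspace $V'$ of $V$.

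Let $V\in\Vc_j$. For distinct $t_0,\dots,t_j$, the law of $(Y_{t_0},\dots,Y_{t_j})$ is absolutely continuous with respect to $\mu^{\otimes(j+1)}$. Almost surely, these points therefore span $V$ if they all lie in $V^\circ$. By Fubini's theorem, almost surely, $V\subset\Ac$ whenever $|\{t:Y_t\in V^\circ\}|>0$, and for almost every $t$ the point $Y_t$ lies in one of these subspaces $V$. Hence $\Ac$ is their affine span, which is also the span of finitely many of them.
\end{proof}

\begin{Corollary}\label{cor:scalar}
Assume {\rm(G1)--(G3)} and {\rm(I)}, with $m=1$. The law of $F$ is the sum of an absolutely continuous measure and of atoms, the atom at $c|D|$ having mass $\P(f(G)=c\text{ a.e.})$. In particular:
\begin{itemize}
\item[(i)] if all the level sets of $f$ are Lebesgue-null, then $F$ has a density;
\item[(ii)] for every Borel set $U\subset\R^n$, the law of $\int_D\1_U(G_t)dt$ is absolutely continuous on $(0,|D|)$.
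\end{itemize}
\end{Corollary}

\begin{proof}
Apply Theorem \ref{thm:main}, noting that $\Ac$ is either $\R$ or a point. For (i), recall that each $G_t$ has a density.
\end{proof}

\begin{Remark}
These statements only concern null sets. They therefore hold for every field whose law is absolutely continuous with respect to that of $G$, such as the Girsanov and Gibbs perturbations of $G$.
\end{Remark}

\section{Applications and discussion of the results}\label{sec:appli}

\subsection{Fields with a spectral density}

We consider scalar fields with covariance
\begin{equation}\label{eq:spectral}
\Gamma(s,t)=\int_{\R^d}(e^{is\cdot\xi}-\iota)(e^{-it\cdot\xi}-\iota)S(\xi)\,d\xi,\qquad\iota\in\{0,1\},
\end{equation}
where $S$ is even. For $\iota=0$ the field is stationary, and $S$ is integrable. For $\iota=1$ it has stationary increments, $(1\wedge\|\xi\|^2)S$ is integrable, and we suppose that $0\notin D$. We allow $0\in\partial D$, and for $d\geq2$ one can always remove the origin from $D$. We make the following assumption, for some $\nu>0$.
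\begin{itemize}
\item[(S)] $S(\xi)\geq c(1+\|\xi\|)^{-d-2\nu}$. Outside a ball, $S$ is smooth and $|\partial^\alpha S(\xi)|\leq C_\alpha\|\xi\|^{-d-2\nu-|\alpha|}$ for all $\alpha$.
\end{itemize}
Mat\'ern fields correspond to $\iota=0$ and $S=(1+\|\xi\|^2)^{-\nu-d/2}$, with any $\nu>0$. Fractional Brownian fields correspond to $\iota=1$ and $S=c\|\xi\|^{-d-2\nu}$, with any $\nu\in(0,1)$. The value $\nu=1/2$ gives L\'evy's Brownian motion.

\begin{Proposition}\label{prop:examples}
If the components of $G$ are independent, of the form \eqref{eq:spectral}, and satisfy {\rm(S)} with exponents $\nu_1,\dots,\nu_n$, then {\rm(G1)--(G3)} hold.
\end{Proposition}

\begin{proof}
By independence we may take $n=1$. Let $u\in W^{\nu+d/2}(\R^d)$, and write $u(t)=\int e^{-it\cdot\xi}\check u(\xi)d\xi$. In the spectral representation of $G$, the function $u-\iota u(0)$ is the covariance of $G$ with the stochastic integral of $\check u/S$. Hence
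\begin{equation}\label{eq:embed}
\|u-\iota u(0)\|_H^2\leq\int_{\R^d}|\check u|^2/S\lesssim\|u\|^2_{W^{\nu+d/2}},
\end{equation}
which gives (G1).

Using an even smooth cut-off, write $S=S'+S''$, where $S'$ has compact support and $S''$ is smooth and vanishes near $0$. The contribution $\Gamma'$ of $S'$ is smooth on $\R^d\times\R^d$, by differentiation under the integral. If $R$ is the Fourier transform of $S''$, then
$$\Gamma(s,t)=\Gamma'(s,t)+R(s-t)-\iota\big(R(s)+R(t)-R(0)\big).$$
Lemma \ref{lem:app} in the Appendix shows that $R$ is smooth outside $0$ and gives (G2), with $\Gamma^1(s,t)=(R-P)(s-t)$.

For (G3), let $\chi_1\in C_c^\infty(\R^d)$ equal $1$ on $\bar D$. For $s$ in the interior of $\{\chi=1\}$, set $u_s:=\chi_1(1-\chi)\Gamma(s,\cdot)$. This function is jointly smooth in $(s,t)$, apart from the term $-\iota\chi_1(1-\chi)R$. That term does not depend on $s$, and it belongs to $W^{\nu+d/2}$ by (S). So $s\mapsto u_s$ is smooth with values in $W^{\nu+d/2}$. Since $\iota u_s(0)=0$, we conclude by \eqref{eq:embed}.
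\end{proof}

\subsection{Smoothness of occupation times}

We say that a Borel set $U\subset\R^n$ has a \emph{thin boundary} if there are $a,b>0$ such that
$$\big|\{x:\ \|x\|\leq R,\ \dist(x,\partial U)\leq\eps\}\big|\leq CR^b\eps^a,\qquad R\geq1,\ 0<\eps\leq1 .$$
This covers finite unions of polyhedra, bounded or not, and all bounded sets whose boundary has upper Minkowski dimension less than $n$.

\begin{Theorem}\label{thm:smooth}
Assume {\rm(G1)--(G3)}, and let $U$ have a thin boundary. Then the law of $F=\int_D\1_U(G_t)dt$ has a $C^\infty$ density on $(0,|D|)$.
\end{Theorem}

\begin{proof}
Let $Y:=\1_U(G)$, and let $\varphi$ be smooth, $[0,1]$-valued and supported in $[c_0,|D|-c_0]$ for some $c_0>0$. It suffices to show that $\E[\varphi(F)e^{i\xi F}]$ decays faster than any power of $|\xi|$.

Choose a connected finite union of closed cubes $Q\subset D$ with $|D\setminus Q|\leq c_0/2$, and a compact neighbourhood $D_0\subset D$ of $Q$. Let $\vartheta_\eps\geq0$ be a standard mollifier supported in the ball of radius $\eps$. For small $\eps$, let $\eta^1,\dots,\eta^L$ be the vector fields $\vartheta_\eps(x-\cdot)e_i$, where $1\leq i\leq d$ and $x$ runs through an $\eps^3$-net of $Q$. We have $L\lesssim\eps^{-3d}$ and $\|\eta^l\|_{C^N}\lesssim\eps^{-d-N}$. The numbers $\Lambda_l(y):=\Lambda_{\eta^l}(y)$ are the values $-\partial_i(\vartheta_\eps*y)(x)$.

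\vspace{0.5em}
\textit{Step 1: non-degeneracy.} We claim that for every $q$,
\begin{equation}\label{eq:bad}
\P\Big(\varphi(F)\neq0,\ \max_l|\Lambda_l(Y)|\leq2\eps\Big)=O(\eps^q).
\end{equation}
The second derivatives of $\vartheta_\eps*Y$ are $O(\eps^{-2})$. On the event in \eqref{eq:bad}, its gradient is therefore $O(\eps)$ on $Q$, and so it stays on $Q$ within $O(\eps)$ of the mean of $Y$ over $Q$. This mean is at distance at least $c_0/(2|Q|)$ from $0$ and from $1$. For small $\eps$ we deduce that $0<\vartheta_\eps*Y<1$ on $Q$. For each $t\in Q$, the image under $G$ of the ball of center $t$ and radius $\eps$ thus meets both $U$ and its complement. Being connected, it meets $\partial U$.

By (G2) and Kolmogorov's criterion, the local $2\beta$-H\"older constant of $G$ on $D_0$ has moments of all orders for some $\beta>0$. Outside an event of probability $O(\eps^q)$, we obtain $\dist(G_t,\partial U)\leq\eps^\beta$ for all $t\in Q$. For fixed distinct points $t_1,\dots,t_v$ of $Q$, the joint density of the $G_{t_i}$ is bounded by $C\prod_ie^{-c\|x_i\|^2}$. As the boundary is thin, the last event has probability $O(\eps^{a\beta v})$. Taking $v$ large proves \eqref{eq:bad}.

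\vspace{0.5em}
\textit{Step 2: localization.} Let $\omega:\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Set
$$w_l(y):=\varphi\Big(\int_Dy\Big)\,\omega\big(\Lambda_l(y)/\eps\big)\prod_{l'<l}\big(1-\omega(\Lambda_{l'}(y)/\eps)\big).$$
Then $\sum_lw_l(Y)=\varphi(F)$ outside the event in \eqref{eq:bad}.

Fix $k\geq1$. Below, $b$ denotes an exponent which depends on $k$ but not on $\eps$, $\xi$ or $l$, and which is increased finitely many times. We take $|\xi|$ large and $\eps:=|\xi|^{-\gamma}$, where $\gamma>0$ is so small that $\eps^{-b}\leq|\xi|^{1/2}$ for the final value of $b$. We have $w_l\in\Tc_{2k}(\eps^{-b})$, and hence
$$\Theta(y):=w_l(y)\exp\Big(i\xi\int_Dy\Big)\in\Tc_{2k}(2|\xi|).$$

\textit{Step 3: averaging along the flow.} Let $T_r$ be associated with $\eta^l$, and set $Z(r):=\E[\Theta(T_rY)]$ and $\tau:=|\xi|^{-7/8}$. For $|r|\leq\tau$ we have $\|T_r\|\leq2$, so $\Theta\circ T_r\in\Tc_{2k}(4|\xi|)$ by \eqref{eq:change}. The group property and Theorem \ref{thm:key} give
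$$|Z^{(k)}(r)|\lesssim\eps^{-b}|\xi|^{3k/4},\qquad|r|\leq\tau .$$
Let $\phi\in C_c^\infty(-1,1)$ have integral $1$ and vanishing moments of orders $1,\dots,k-1$. By Taylor's formula,
$$\Big|Z(0)-\int Z(\tau u)\phi(u)\,du\Big|\lesssim\eps^{-b}|\xi|^{3k/4}\tau^k=\eps^{-b}|\xi|^{-k/8}.$$
For a fixed path, $\int\Theta(T_{\tau u}Y)\phi(u)du$ is an oscillatory integral. By \eqref{eq:deriv}, the derivative of its phase is $-\xi\tau\Lambda_l(T_{\tau u}Y)$, whose modulus is at least $|\xi|\tau\eps$ on the support of the amplitude. By \eqref{eq:change} and $0\leq Y\leq1$, the first $k$ derivatives in $r$ of $\Lambda_l(T_rY)$ and $w_l(T_rY)$ are at most $\eps^{-b}$. After $k$ integrations by parts, the integral is $O(\eps^{-b}(|\xi|\tau)^{-k})$, uniformly in the path.

Therefore $|Z(0)|\lesssim\eps^{-b}|\xi|^{-k/8}$. Summing over $l$ and using \eqref{eq:bad}, we get
$$\big|\E[\varphi(F)e^{i\xi F}]\big|\lesssim|\xi|^{1/2-k/8}+|\xi|^{-\gamma q}.$$
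We conclude by taking first $k$ and then $q$ large.
\end{proof}

\subsection{Discussion of the assumptions}\label{sec:discussion}

We first show that $F$ need not be Malliavin differentiable in the setting of Theorem \ref{thm:main}. Let $G$ be a fractional Brownian motion on $(0,1)$ with index $\nu>1/2$. For $f(x)=e^{i\lambda x}$ with $\lambda\geq1$, the Malliavin derivative of $F$ satisfies
$$\E\|\nabla F\|_H^2=\lambda^2\int_0^1\!\!\int_0^1\Gamma(s,t)e^{-\lambda^2|t-s|^{2\nu}/2}\,ds\,dt\geq c\lambda^{2-1/\nu},$$
which is unbounded in $\lambda$. By the closed graph theorem, there is a bounded continuous $f$ for which $F\notin\mathbb D^{1,2}$.

\vspace{0.5em}
Some richness of the Cameron--Martin space, such as (G1), is needed. Take $G_t=tZ$ on $(0,1)$, with $Z$ standard normal. Let $u\in C^1(\R)$ be strictly increasing on $[1,2]$ and locally constant elsewhere, with $u'=0$ on a closed set $E\subset(1,2)$ of positive measure. For the bounded continuous function $f(x):=(xu(x))'$, we get $F=u(Z)$. Since $|u(E)|=0$ and $u$ is one-to-one on $E$, the law of $F$ has a singular continuous part.

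\vspace{0.5em}
Nor can $f$ depend measurably on $t$, even for a Brownian motion $G$ on $(0,1)$. Let $t_k:=1-2^{-k}$, $\tau_k:=2^{-10k}$ and
$$f(t,x):=\sum_{k\geq k_0}\1_{[t_k,t_k+\tau_k]}(t)\,\1_{\{\sin(2^kx)>0\}} .$$
The probability that $\sin(2^kG)$ vanishes on the $k$-th interval is $O(2^{-4k})$. For large $k_0$, with positive probability, $\int_0^1f(t,G_t)dt$ therefore equals $\sum_k\tau_kb_k$, where $b_k:=\1_{\{\sin(2^kG_{t_k})>0\}}$. This sum lies in a Lebesgue-null set and determines the $b_k$. It has no atom, because $\P(b_k=1\,|\,G_s,\,s\leq t_{k-1})$ tends uniformly to $1/2$.

\vspace{0.5em}
Our results do not cover fields with a $C^\infty$ covariance, for which (G1) fails, nor integrands which are merely locally integrable.

\section{Extension to the Brownian sheet}\label{sec:sheet}

In this section $D=(0,1)^d$, and $B$ is the $\R^n$-valued Brownian sheet. Its components are independent, with covariance $\prod_{a=1}^d\gamma(s_a,t_a)$, where $\gamma(s,t):=s\wedge t$. For $d\geq2$ this covariance is singular on all the hyperplanes $\{s_a=t_a\}$, so (G2) fails. We will deform one coordinate at a time, and recover non-degeneracy by induction on $d$.

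\begin{Theorem}\label{thm:sheet}
Let $f:\R^n\to\R$ be Borel and locally bounded, and let $F:=\int_Df(B_t)dt$. The law of $F$ is absolutely continuous on the event that $f(B)$ is not almost everywhere constant. On the complementary event, $F$ belongs almost surely to the countable set $\{c:|f^{-1}(c)|>0\}$. In particular, the law of $F$ has no singular continuous part.
\end{Theorem}

\begin{proof}
By localization we may assume that $f$ is bounded. For $t\neq t'$ in $D$, the pair $(B_t,B_{t'})$ has a density. Almost surely, the equality $f(B_t)=f(B_{t'})$ thus forces the common value into $\{c:|f^{-1}(c)|>0\}$. Fubini's theorem gives the second claim.

We prove the first claim by induction on $d$, for all $n$ simultaneously. For $d=1$ it follows from Theorem \ref{thm:main} and Proposition \ref{prop:examples}. Let $d\geq2$.

\vspace{0.5em}
\textit{Step 1: a decomposition of $\gamma$.} Let $H_1$ be the Cameron--Martin space of Brownian motion on $[0,1]$, so that $H=H_1^{\otimes d}\otimes\R^n$. A smooth kernel on $[0,1]^2$ vanishing on both axes belongs to $H_1\otimes H_1$, and its norm is the $L^2$ norm of its mixed derivative. Write
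$$\gamma=\gamma'+\gamma'',\qquad\gamma'(s,t):=\frac{2st}{s+t},\qquad\gamma''(s,t):=-\frac{(s\wedge t)|s-t|}{s+t}.$$
With the one-dimensional cut-offs of Section \ref{sec:key}, set
$$\gamma'_j:=\gamma'\,\zeta_j\big(\tfrac{s+t}2\big),\qquad\gamma''_{j,q}:=\gamma''\,\zeta_j(t-s)\,\theta(8\cdot2^js-q).$$
Then $\gamma=\sum_{j\geq0}(\gamma'_j+\sum_q\gamma''_{j,q})$, absolutely and uniformly. All these kernels are smooth on $[0,1]^2$ and vanish on the axes. Off the diagonal, the derivatives of order $l\geq1$ of $\gamma'$ and $\gamma''$ are $O((s+t)^{1-l})$ by homogeneity, and $|\gamma''|\leq|s-t|\leq s+t$. The mixed derivatives of $\gamma'_j$, $\gamma''_{j,q}$ and $\sum_q\gamma''_{j,q}$ are therefore $O(2^j)$. In $H_1\otimes H_1$, we obtain
$$\|\gamma'_j\|+\|\gamma''_{j,q}\|\lesssim1,\qquad\Big\|\sum_q\gamma''_{j,q}\Big\|\lesssim2^{j/2}.$$
The kernel $\gamma'_j$ vanishes outside $[0,2^{2-j}]^2$. There are $O(2^j)$ non-zero kernels $\gamma''_{j,q}$, and each vanishes outside a product of two disjoint sets of measure $O(2^{-j})$.

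\vspace{0.5em}
\textit{Step 2: the key estimate.} Let $\eta\in C_c^\infty(0,1)$, and let its flow act on the first coordinate of $D$. We claim that for $\Theta\in\Tc_2(\lambda)$,
\begin{equation}\label{eq:keysheet}
\Big|\frac d{dr}\E\big[\Theta(T_rf(B))\big]_{|r=0}\Big|\lesssim\lambda^{3/4}.
\end{equation}
As in Step 1 of the proof of Theorem \ref{thm:key}, we may assume that $f\in C_b^\infty$, provided that the constant depends on $f$ only through $\|f\|_\infty$. By Lemma \ref{lem:interp}, we have to estimate $\E\langle\nabla^2\Psi(B),A\otimes\gamma^{\otimes(d-1)}\otimes{\rm Id}\rangle$. Here $\Psi(x)=\Theta(f(x))$, and $A=A_0+\sum_{j,q}A_{j,q}$ is the kernel of Lemma \ref{lem:whitney} for Brownian motion, with $l=1$ and $\eps=1/32$.

Call $A_0$ a diagonal piece of level $0$ and $\gamma'_j$ a diagonal piece of level $j$. Call $A_{j,q}$ and $\gamma''_{j,q}$ off-diagonal pieces of level $j$. Expand the tensor product, and group the terms according to the types and the levels $j_1,\dots,j_d$ of their $d$ factors. Let $J:=j_1+\dots+j_d$. For each $J$ there are $O((1+J)^d)$ groups.

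Suppose that some factor is off-diagonal. The sum of the group has norm $O(2^{(1/2+\eps)J})$. It consists of $O(2^J)$ kernels of norm $O(2^{\eps J})$, each vanishing outside a product of two disjoint subsets of $\bar D$ of measure $O(2^{-J})$. We apply Lemma \ref{lem:delete} to the sum with $v=0$, and to each term with $v=2$. The contribution of the group is then at most a constant times
$$2^{\eps J}\min\big(2^{J/2},\lambda^22^{-J}\big).$$

Suppose now that all the factors are diagonal. The group is a single kernel of norm $O(1)$, vanishing outside $S\times S$ with $|S|\lesssim2^{-J}$. Lemma \ref{lem:delete} with $v=0$ and $v=1$ bounds its contribution by a constant times $\min(1,\lambda2^{-J})$.

Summing over the groups gives $O(\lambda^{2/3+4\eps/3}(1+\log\lambda)^d)$, which proves \eqref{eq:keysheet}. The same estimate holds for the other coordinates.

\vspace{0.5em}
\textit{Step 3: non-degeneracy.} Let $g_a(s)$ be the integral of $f(B)$ over the slice $\{t_a=s\}$. For the above deformation of the $a$-th coordinate, $\Lambda_\eta(f(B))=\int_0^1g_a\eta'$. Given \eqref{eq:keysheet}, Steps 1 and 2 of the proof of Theorem \ref{thm:main} show that the law of $F$ is absolutely continuous on the event that some $g_a$ is not almost everywhere constant.

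Fix $0<s<s'<1$. We can write
$$\big(B_{(s,\cdot)},B_{(s',\cdot)}\big)=\big(\sqrt s\,B',\ \sqrt s\,B'+\sqrt{s'-s}\,B''\big),$$
where $(B',B'')$ is an $\R^{2n}$-valued sheet with $d-1$ parameters. Then $g_1(s)-g_1(s')$ is the integral functional of this sheet associated with
$$\tilde f(x,x'):=f(\sqrt s\,x)-f(\sqrt s\,x+\sqrt{s'-s}\,x').$$
By the induction hypothesis, almost surely, $g_1(s)=g_1(s')$ implies that $\tilde f(B',B'')$ is almost everywhere constant. This constant is its integral, which is $0$.

By Fubini's theorem, almost surely, if $g_1$ is almost everywhere constant, then $f(B_t)$ agrees almost everywhere with a function which does not depend on $t_1$. The same holds for each coordinate. Hence, almost surely, if all the $g_a$ are almost everywhere constant, so is $f(B)$. This completes the induction.
\end{proof}

\appendix
\section{Appendix}

We include for completeness a standard estimate on Fourier transforms of symbols.

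\begin{Lemma}\label{lem:app}
Let $S$ be smooth on $\R^d$ and zero near the origin, with $|\partial^\alpha S(\xi)|\leq C_\alpha\|\xi\|^{-d-2\nu-|\alpha|}$ for all $\alpha$. Its Fourier transform $R$ is continuous, and smooth outside $0$. There is a polynomial $P$ with $P(0)=R(0)$ such that, for every $\beta$,
$$|\partial^\beta(R-P)(z)|\leq C_\beta\|z\|^{2\nu-|\beta|}\big(1+\big|\log\|z\|\big|\big),\qquad0<\|z\|\leq1 .$$
\end{Lemma}

\begin{proof}
A dyadic partition of unity gives $R=\sum_{j\geq0}R_j$, where $R_j(z)=2^{-2\nu j}r_j(2^jz)$ and $(r_j)$ is bounded in the Schwartz space. This proves continuity, and smoothness outside $0$. Let $M$ be the largest integer less than $2\nu$, let $P_j$ be the Taylor polynomial of degree $M$ of $R_j$ at $0$, and set $P:=\sum_jP_j$.

If $|\beta|>M$, then $\partial^\beta P=0$, and we sum the bounds $|\partial^\beta R_j(z)|\lesssim2^{j(|\beta|-2\nu)}(1+2^j\|z\|)^{-|\beta|-1}$. If $|\beta|\leq M$, we sum the bounds
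$$|\partial^\beta(R_j-P_j)(z)|\lesssim
\begin{cases}
2^{j(M+1-2\nu)}\|z\|^{M+1-|\beta|},&2^j\|z\|\leq1,\\[2pt]
\sum_{l=|\beta|}^M2^{j(l-2\nu)}\|z\|^{l-|\beta|},&2^j\|z\|>1 .
\end{cases}$$
Since $M<2\nu\leq M+1$, the claim follows in both cases.
\end{proof}

\end{document}
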